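\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\title{Polynomial coordinates for Nash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study when Nash functions can be turned into polynomials by a Nash change
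of coordinates. We prove that this is always possible locally, over any
infinite field, for functions with generically independent differentials.
Previously this was known only up to multiplication by units, or, for one
function, up to a homeomorphism. Over the reals the same holds on every closed
ball, with a change of coordinates close to the identity. We also show that
there is no global analogue, by constructing a compact Nash surface that is not
$C^1$-diffeomorphic to any real algebraic set.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an infinite field and let $x=(x_1,\ldots,x_n)$. The formal power
series that are algebraic over $k[x]$ form a local ring $k\lan x\ran$, whose
maximal ideal we denote by $\m$. For $k=\R$ or $\C$ its elements are the germs
of {\it Nash functions}, i.e., of analytic functions that locally satisfy a
nontrivial polynomial equation. We call an $n$-tuple $y=(y_1,\ldots,y_n)$ of
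elements of $\m$ a {\it chart} if its Jacobian determinant is invertible.
Similarly, a {\it chart along} a compact set $K\subset\R^n$ is a Nash
diffeomorphism from a neighborhood of $K$ onto an open subset of $\R^n$.

The classical algebraization problem for singularities asks whether a given
analytic function is a polynomial in suitable coordinates. This is so for
isolated critical points \cite{Sam,Tou} and in two variables \cite{Lev}. In
general the problem splits into two steps: from analytic functions to Nash
functions, and from Nash functions to polynomials. Whitney \cite{Wh} showed that
the first step can fail. For the second step, Bochnak and Kucharz \cite{BK}
proved that finitely many Nash germs become, in a suitable chart, products of
polynomials and units. This settles the matter for zero sets. It does not
settle it for functions, since multiplication by a unit can change the right
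equivalence class. Bilski, Parusi\'nski and Rond \cite{BPR} removed the unit
from a single function by a stratification argument, but their change of
coordinates is only a homeomorphism (see \cite{Par,PR} for recent accounts). To
our knowledge it has remained open whether every Nash function germ is a
polynomial in some analytic coordinates.

Our main theorem answers this question affirmatively. It applies to several
functions and ideals at once, and in the real case it holds on a whole ball. Let
us say that a collection of functions $f_1,\ldots,f_m$ and finitely many ideals
$I_\alpha$ is {\it polynomial in the chart $y$} if each $f_j$ is a polynomial in
$y$ and each $I_\alpha$ is generated by polynomials in $y$. For a chart along
$K$ this refers to germs along $K$.

\begin{thm}\label{mainthm}
(i) Let $f_1,\ldots,f_m\in k\lan x\ran$ satisfy
$df_1\wedge\ldots\wedge df_m\neq0$, and let $I_\alpha\subset k\lan x\ran$ be
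finitely many ideals. Then for every $N$ this collection is polynomial in some
chart $y$ with $y\equiv x \pmod{\m^N}$.

\noindent
(ii) Let $U\subset\R^n$ be an open set Nash diffeomorphic to $\R^n$, for example
an open ball, and let $K\subset U$ be compact. Let $f_1,\ldots,f_m$ be Nash
functions on $U$ with $df_1\wedge\ldots\wedge df_m\not\equiv0$, and let
$I_\alpha$ be finitely many ideals, each generated by finitely many Nash
functions on $U$. Then this collection is polynomial in some chart along $K$.
The chart can be taken arbitrarily $C^\infty$-close to the identity on $K$.
\end{thm}

\begin{rems}
1. For $m=1$ in characteristic zero the hypothesis only says that $f_1$ is not
constant. If $k$ is perfect of characteristic $p$, a nonconstant series has the
form $g^{p^e}$ with $dg\neq0$. Thus, over an infinite perfect field {\it every}
algebraic power series is a polynomial in some chart.

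\noindent
2. For $m\ge2$ the hypothesis cannot be dropped. The functions $x$ and
$\sqrt{1+x^3}$ over $\C$ are not both polynomials in any chart, because an
elliptic curve has no polynomial parametrization.

\noindent
3. In geometric terms, part (i) says that a generically smooth morphism from a
smooth $n$-dimensional variety to $\A^m$ is, \'etale locally at each rational
point, a polynomial map $\A^n\to\A^m$. It also shows that, for function germs,
``equivalent to a Nash germ'' and ``equivalent to a polynomial'' mean the same
for every equivalence relation coarser than analytic right equivalence. An
example is the bi-Lipschitz equivalence, for which both properties are asked
about in \cite{Par}.
\end{rems}

Part (ii) applies to {\it Nash sets}, i.e., zero sets of Nash functions on
$\R^n$. It shows that a compact Nash set can be slightly moved so as to coincide,
inside a given ball, with an algebraic subset of the same $\R^n$
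(Corollary \ref{setcor}). One would like to get rid of the ball. The
algebraization problem for compact Nash sets asks for a model of such a set $X$
that is an entire real algebraic set; see \cite{GT2} for a survey. For manifolds
such a model exists by the Nash--Tognoli theorem (see \cite[Ch.~14]{BCR}, and
\cite{AK,Ban} for embedded versions). Tancredi and Tognoli \cite{TT} proved that
the product of $X$ with a sphere is always Nash isomorphic to a real algebraic
set. Ghiloni and Tancredi \cite{GT1} proved the same for $X$ itself under
symmetry assumptions, and conjectured in \cite{GT2} that a homeomorphic model
always exists. We show that a Nash isomorphic model need not exist. We call two
subsets of Euclidean spaces {\it $C^1$-diffeomorphic} if there is a bijection
between them which, together with its inverse, extends locally to $C^1$ maps of
the ambient spaces.

\begin{thm}\label{globalthm}
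There is a compact two-dimensional Nash set $X\subset\R^4$, which is a connected
component of a real algebraic set, and which is not $C^1$-diffeomorphic to any
real algebraic set. In particular, $X$ is not Nash isomorphic to a real
algebraic set.
\end{thm}

The proof of Theorem \ref{mainthm} rests on the following observation. By
Tougeron's implicit function theorem \cite{Tou}, it suffices to make the
functions polynomial on a thickened hypersurface containing their critical
locus. A suitable projection makes them rational there. Their poles on the
hypersurface then have codimension two in $\A^n$, and such a set can be avoided
by a polynomial self-map of $\A^n$. The use of projections comes from
\cite{AM,BK,AK} (see also \cite[\S4]{BKPR}). The shears that preserve a set of
codimension two are due to Gromov \cite{Gro} and Winkelmann \cite{Wi}, and the
way we approximate along a homotopy is Gromov's. Theorem \ref{globalthm}
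combines Whitney's cross-ratio invariant \cite{Wh} with a parity argument.

\vspace{2mm}

\noindent
{\it Convention}. Varieties over $k$ are considered with all their points over
an algebraic closure $\bar k$. By a cube we mean a closed cube centered at the
origin.

\section{Preliminaries}

\subsection{Charts}

We prove both parts of Theorem \ref{mainthm} together. In the {\it local case}
we put $K=\{0\}$ and $\NN=k\lan x\ran$. In the {\it real case} $k=\R$, the set
$K\subset\R^n$ is compact, and $\NN$ is the ring of germs of Nash functions along
$K$. In both cases the implicit function theorem holds for Nash functions (see
\cite{BCR}; recall that $k\lan x\ran$ is henselian).

Let $h\in\NN$ have a nonzero Taylor series at every point of $K$. If $g\in\NN$
is divisible by $h$ in $k[[x-p]]$ for all $p\in K$, then it is divisible by $h$
in $\NN$. Indeed, by faithful flatness the quotient is a Nash germ at each $p$,
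and these germs patch by uniqueness.

\begin{lem}\label{invlem}
In the real case, let $y$ be a chart along $K$ and let $K'$ be a compact
neighborhood of $K$ in its domain. If a Nash map $\tau$ is sufficiently
$C^1$-close to $y$ on $K'$, then $y=\tau\circ z$ for a chart $z$ along $K$ with
values in $K'$. If $\tau\to y$ in the $C^\infty$ topology on $K'$, then
$z\to\id$ on $K$.
\end{lem}

\begin{proof}
The map $y^{-1}\circ\tau$ is defined and close to the identity on a fixed
neighborhood of $K$. So it has a Nash inverse $z$ near $K$, which is also close
to the identity.
\end{proof}

\begin{lem}\label{closelem}
If a collection is polynomial in some chart, then it is polynomial in charts
that are arbitrarily close to the identity in the sense of
Theorem \ref{mainthm}.
\end{lem}

\begin{proof}
Let $y$ be the given chart. Approximate it by a polynomial map $\tau$, using a
Taylor polynomial in the local case and the Weierstrass theorem in the real
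case. Then $y=\tau(z)$ for a chart $z$ close to the identity. Every polynomial
in $y$ is a polynomial in $z$.
\end{proof}

\subsection{Perturbations}

The next lemma is a form of Tougeron's theorem. We write $Df$ for the Jacobian
matrix of $f=(f_1,\ldots,f_m)$.

\begin{lem}\label{perturblem}
Let $\delta\in\NN$ have a nonzero Taylor series at every point of $K$. Assume
that $\delta\in I_\alpha$ for all $\alpha$, and that
$Df\cdot C=\delta\cdot 1_m$ for some $n\times m$ matrix $C$ over $\NN$. Suppose
that there is a chart $z$ such that

\noindent
(a) the ideal $\delta^2\NN$ is generated by a polynomial in $z$;

\noindent
(b) the functions $f_j$ and chosen generators of the ideals $I_\alpha$ are
congruent modulo $\delta^2$ to polynomials in $z$.

\noindent
Then the collection $(f_j,I_\alpha)$ is polynomial in some chart.
\end{lem}

\begin{proof}
The existence of $C$ does not depend on the coordinates, so we may assume that
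$z=x$. In the real case we fix a compact neighborhood $K'$ of $K$ near which all
the given functions and relations are defined. ``Small'' will mean
$C^1$-small on $K'$ in the real case, and lying in $\m^2$ in the local case.

Since $\delta^2\in I_\alpha$, conditions (a) and (b) show that $I_\alpha$ is
generated by polynomials. Let $h_1$ be a polynomial generator of $\delta^2\NN$.
By (b) there is a polynomial map $P$ with $P-f$ divisible by $h_1$. Adding to
$P$ the product of $h_1$ and a polynomial approximation of $(f-P)/h_1$, we get
$$P-f=\delta^2r$$
with $r\in\NN^m$ as small as we wish. By Taylor's formula, for
$w=(w_1,\ldots,w_m)$ near $0$ we have
$$f(x+\delta Cw)=f(x)+\delta^2\Phi(x,w),$$
where $\Phi$ is Nash and $\Phi(x,w)=w+O(w^2)$. By the implicit function theorem,
the equation $\Phi(x,w)=r(x)$ has a small Nash solution $w(x)$. Put
$\tau=x+\delta Cw(x)$. Then $f\circ\tau=P$.

For every function $g$ in our relations, $g\circ\tau\equiv g\pmod\delta$.
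Moreover, $\delta\circ\tau$ is the product of $\delta$ and a function with
values close to $1$. Since $\delta\in I_\alpha$, it follows that
$\tau^*I_\alpha=I_\alpha$. Let $y$ be the chart with $\tau\circ y=\id$
(Lemma \ref{invlem}). Then $f=P(y)$, and
$I_\alpha=y^*\tau^*I_\alpha=y^*I_\alpha$ is generated by polynomials in $y$.
\end{proof}

\subsection{Subsets of codimension two}

\begin{lem}\label{avoidlem}
Let $\Sigma\subset\A^n$ be a closed subset of codimension at least two, defined
over $k$. Let $y$ be a chart with $y(K)\cap\Sigma=\emptyset$. In the real case
assume that $K$ is a cube. Then $y=\phi(z)$ for a chart $z$ and a polynomial map
$\phi$ over $k$ such that $\phi(\bar k^n)\cap\Sigma=\emptyset$.
\end{lem}

\begin{proof}
Let $v\in k^n$, and let $\theta\in k[x]$ vanish on $\Sigma$ and be invariant
under translations in the direction $v$. For every $t\in\bar k$ the {\it shear}
$$\sigma^t(\xi)=\xi+t\,\theta(\xi)v$$
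is an automorphism of $\bar k^n$ that fixes $\Sigma$ pointwise. Hence it
preserves the complement of $\Sigma$.

We claim that the vectors $\theta(p)v$ obtained in this way span $k^n$ for every
$p\in k^n\setminus\Sigma$. The projective closure $\bar\Sigma$ has dimension at
most $n-2$. So for general $v$ the projective line through $p$ with direction
$v$ misses $\bar\Sigma$. For such $v$ the projection $\A^n\to\A^n/v$ is finite
on $\Sigma$, and the image of $\Sigma$ is a closed set not containing the image
of $p$. Thus there is a $\theta$ with $\theta(p)=1$. Since $k$ is infinite, such
vectors $v$ span $k^n$.

In the local case choose $n$ shears whose vectors at $0$ form a basis, and put
$\phi(t)=\sigma_n^{t_n}\circ\ldots\circ\sigma_1^{t_1}(0)$. The image of $\phi$
misses $\Sigma$. Also $\phi(0)=0$ and $D\phi(0)$ is invertible, so we can take
$z=\phi^{-1}(y)$.

In the real case choose a slightly larger cube $K'$ in the domain of $y$, with
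$y(K')\cap\Sigma=\emptyset$. Choose shears $\sigma_1,\ldots,\sigma_N$ whose
vectors span $\R^n$ at every point of $y(K')$, and put
$$S(\xi,t)=\sigma_N^{t_N}\circ\ldots\circ\sigma_1^{t_1}(\xi).$$
The matrix $J(\xi)=\partial_tS(\xi,0)$ has rank $n$ near $y(K')$. Apply the
inverse function theorem to $w\mapsto S(\xi,J(\xi)^{\top}w)$. We obtain a smooth
map $t(\xi,\xi')$, defined for $\xi$ near $y(K')$ and $|\xi'-\xi|$ less than a
fixed constant, such that $S(\xi,t(\xi,\xi'))=\xi'$.

Call a smooth map $K'\to\R^n$ {\it good} if it is a $C^1$-limit of real
polynomial maps whose complex images miss $\Sigma$. If $\psi$ is good and
$t:K'\to\R^N$ is smooth, then $S(\psi,t)$ is good by the Weierstrass theorem.
Consider the maps $\psi_\lambda(x)=y(\lambda x)$ for $0\le\lambda\le1$. The
constant map $\psi_0$ is good. If $|\lambda'-\lambda|$ is less than a fixed
constant, then
$\psi_{\lambda'}=S(\psi_\lambda,t(\psi_\lambda,\psi_{\lambda'}))$. After
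finitely many steps we find that $y=\psi_1$ is good, and we conclude by
Lemma \ref{invlem}.
\end{proof}

\section{Constructions}

\subsection{Projections of a hypersurface}\label{projsec}

In this subsection we make Nash functions rational on a hypersurface. Let
$h\neq0$ and $g_1,\ldots,g_r$ be given. In the local case they are elements of
$k\lan x\ran$. In the real case they are Nash functions on all of $\R^n$, and we
assume that $K$ is a cube containing the zero set $Z$ of $h$.

\begin{prop}\label{ratprop}
There exist a chart $y$, coprime polynomials $h_0$ and $q$, and polynomials
$P_i$, such that $q(y)$ is invertible in $\NN$,
$$h\NN=h_0(y)\NN,\qquad\text{and}\qquad
q(y)g_i\equiv P_i(y)\pmod{h}\quad\text{for all }i.$$
\end{prop}

We begin with the construction of Artin and Mazur \cite{AM}. Let $A$ be the
normalization of the domain $k[x,h,g_1,\ldots,g_r]$. It is a finitely generated
algebra of dimension $n$. Since rings of Nash germs are normal, $A$ again
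consists of elements of $k\lan x\ran$, respectively of Nash functions on $\R^n$.
Evaluation at a point $p$ therefore gives a $k$-point $s(p)$ of $V=\Spec A$. The
completion of $A$ at $s(p)$ is a domain of dimension $n$ by analytic normality,
and it surjects onto $k[[x-p]]$. Hence
\begin{equation}\label{etale}
\widehat A_{s(p)}=k[[x-p]].
\end{equation}
Put $B=A/hA$ and $H=\Spec B$, so that $\dim H\le n-1$.

\begin{lem}\label{seplem}
There is a chart $y$ with $y_i\in A$ such that

\noindent
(i) $B$ is finite over $k[y]$;

\noindent
(ii) if $p\in K$, $\zeta\in H(\bar k)$ and $y(\zeta)=y(p)$, then $\zeta=s(p)$.
\end{lem}

\begin{proof}
We first choose $y'=(y_1,\ldots,y_{n-1})$. By Noether normalization, $B$ is
finite over $k[\ell_1,\ldots,\ell_{n-1}]$ for some $\ell_i\in A$, which we may
take to vanish at $s(0)$. Choose monic equations for the images of the $x_j$ in
$B$, and let $d\geq 1$ bound the degrees in $\ell$ of their coefficients. Put
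$$y_i=x_i+\eps\,\ell_i^{\,d+1}\qquad(i<n),$$
where $\eps\in k^*$. We claim that $B$ is finite over $k[y']$. Let $v$ be a
valuation on the function field of a component of $H$, trivial on $k$ and
nonnegative on $y'$. Suppose that $\lambda=\min_iv(\ell_i)$ is negative, and let
it be attained at $i$. The monic equations give $v(x_j)\ge d\lambda$ for all
$j$. Hence $v(y_i)=(d+1)\lambda<0$, a contradiction. So the $\ell_i$ are
integral over $k[y']$ on every component of $H$, which proves the claim. Thus
(i) holds for any choice of $y_n$.

In the local case the fiber of $y':H\to\A^{n-1}$ over $0$ is finite. By the
Chinese remainder theorem there is $u\in A$ that vanishes to second order at
$s(0)$ and satisfies $x_n+u=1$ at all other points of this fiber. Then
$y_n=x_n+u$ has the required properties.

Now consider the real case. Take $\eps$ so small that $y^0=(y',x_n)$ is
$C^1$-close to the identity on $K$. Let $D\subset\R^{n-1}$ be a cube containing
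$y'(K)$, and put
$$L=\{\zeta\in H(\C)\ |\ y'(\zeta)\in D\}.$$
This set is compact, because $y'$ is finite on $H$. It contains $s(Z)$. We will
find $y_n=x_n+u$ such that $u\in A$ is $C^1$-small on $K$ and
\begin{equation}\label{goal}
y_n(\zeta)\notin y_n(K)\qquad\text{for all }\zeta\in L\setminus s(Z).
\end{equation}
This suffices. Indeed, $y$ is then a chart along $K$. If $\zeta$ is as in (ii),
then $\zeta\in L$, so $\zeta\in s(Z)\subset s(K)$ by (\ref{goal}), and
$\zeta=s(p)$ because $y$ is injective on $K$.

Let $b_1,\ldots,b_l\in A$ generate $B$ as a module over $\R[y']$. By
(\ref{etale}), the map $s$ extends to a biholomorphism from a complex
neighborhood of $K$ onto an open subset $\Omega\subset V(\C)$. For a holomorphic
map $F$ that is real on real points we have
$\Im F(\xi+i\xi')=DF(\xi)\xi'+O(|\xi'|^2)$. Apply this to $y^0$, whose
differential is invertible, and to the $b_j$. After shrinking $\Omega$, we get
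constants $c_1,c_2>0$ with
$$|\Im y^0(s(w))|\ge c_1|\Im w|,\qquad |\Im b_j(s(w))|\le c_2|\Im w|
\qquad\text{for }s(w)\in\Omega.$$
On $L$ the map $y'$ is real, and a point $s(w)\in L$ with $w$ real lies in
$s(Z)$. Therefore
\begin{equation}\label{imag}
\Im x_n\neq0\quad\text{and}\quad|\Im b_j|\le\frac{c_2}{c_1}\,|\Im x_n|
\qquad\text{on }(L\cap\Omega)\setminus s(Z).
\end{equation}

Next we construct a function on $L$ that is real-valued and is large outside
$\Omega$. For $c\in D$ let $\OO_c$ be the ring of real analytic germs at $c$. It
is henselian, so $B\otimes_{\R[y']}\OO_c$ is a product of local rings, indexed
by the closed points of the fiber of $H$ over $c$. Let
$$e_c=\sum_j\beta_{c,j}(y')\,b_j,\qquad \beta_{c,j}\in\OO_c,$$
be the idempotent that equals $0$ at the points of this fiber lying in $s(Z)$,
and equals $1$ at its other points. The functions $\beta_{c,j}$ and the relation
$e_c^2=e_c$ are defined over some real neighborhood $W_c$ of $c$. So $e_c$ is a
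continuous function with values in $\{0,1\}$ on the preimage of $W_c$ in
$H(\C)$. The subsets $\{e_c=1\}\cap s(Z)$ and $\{e_c=0\}\setminus\Omega$ of this
preimage are closed and do not meet the fiber over $c$. Since $y'$ is proper on
$H(\C)$, we can shrink $W_c$ so that both are empty.

Choose a finite smooth partition of unity $(\chi_c)$ on $D$, with $\chi_c$
compactly supported in $W_c$. For a constant $\mu>0$ put
$$\beta_j=\mu\sum_c\chi_c\,\beta_{c,j},\qquad G=\sum_j\beta_j(y')\,b_j.$$
On $L$ we have $G=\mu\sum_c\chi_c(y')e_c$. Hence $G$ is real on $L$, and $G=\mu$
on $L\setminus\Omega$. We fix $\mu>\max_L|x_n|+\max_K|x_n|+2$.

The same formula defines $G$ as a smooth function on $\R^n$, and this function
is divisible by $h$. To see this, let $p\in Z$ and $y'(p)\in W_c$. The image of
$e_c$ in the local ring of analytic germs at $p$ modulo $h$ is an idempotent
vanishing at $p$, so it is zero. Thus $G$ is divisible by $h$ near every point.
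The local quotients patch because $Z$ is nowhere dense. So $G=h\rho$ with $\rho$
smooth.

Finally, let $\tilde\beta_j$ and $\tilde\rho$ be real polynomials that are
$C^1$-close to $\beta_j$ on $D$ and to $\rho$ on $K$, respectively. Put
$$u=\sum_j\tilde\beta_j(y')\,b_j-h\,\tilde\rho(x)\in A,\qquad
\gamma_j=(\tilde\beta_j-\beta_j)(y').$$
On $K$ we have $u=\sum\gamma_jb_j+h(\rho-\tilde\rho)$, so $u$ is $C^1$-small
there. On $L$ we have $u=G+\sum\gamma_jb_j$, where $G$ is real and the
$\gamma_j$ are real and small. By (\ref{imag}), $|\Im u|<|\Im x_n|$ on
$(L\cap\Omega)\setminus s(Z)$, so $y_n$ takes no real values on this set. On
$L\setminus\Omega$ we have $|y_n|>\max_K|x_n|+1>\max_K|y_n|$. This proves
(\ref{goal}).
\end{proof}

\noindent
{\it Proof of Proposition \ref{ratprop}.}
Take the chart $y$ of Lemma \ref{seplem}. The subring $k[y]\subset A$ is a
polynomial ring. Let $T\subset k[y]$ be the set of elements without zeros on
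$K$, and put $\Lambda=T^{-1}k[y]$. The maximal ideals of $\Lambda$ are the ideals
of the points $p\in K$. Indeed, in the real case an ideal with no common zero on
$K$ contains a sum of squares that lies in $T$.

For $p\in K$ we have $\widehat\Lambda_p=k[[x-p]]$, since $y$ is a chart. By
Lemma \ref{seplem} and (\ref{etale}),
\begin{equation}\label{fiber}
B\otimes_{k[y]}\widehat\Lambda_p=k[[x-p]]/(h).
\end{equation}
So the finite homomorphism $\Lambda\to T^{-1}B$ is surjective after completion
at every maximal ideal, and hence it is surjective. This gives $q\in T$ and
polynomials $P_i$ with $q(y)g_i-P_i(y)\in hA$.

By (\ref{fiber}), the kernel of $\Lambda\to T^{-1}B$ generates the ideal $(h)$
in each $k[[x-p]]$. So it is a nonzero locally principal ideal of the factorial
ring $\Lambda$, and hence is principal. Choose a polynomial generator $h_0$ with
no irreducible factor in $T$. Then $h_0$ is prime to $q$. The functions $h_0(y)$
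and $h$ divide each other in every $k[[x-p]]$, and therefore in $\NN$.
\qed

\subsection{Clearing the denominators}

We can now put the three ingredients together.

\vspace{2mm}

\noindent
{\it Proof of Theorem \ref{mainthm}.}
By Lemma \ref{closelem} it is enough to find some chart in which the collection
is polynomial. This property is invariant under Nash diffeomorphisms, so in the
real case we may assume that $U=\R^n$. We may also discard the zero ideals.

Let $\delta$ be the product of a nonzero $m\times m$ minor of $Df$ and of one
nonzero generator of each $I_\alpha$. (For $m=0$ the minor is $1$.) Then
$\delta\in I_\alpha$, and Cramer's rule gives a matrix $C$ with
$Df\cdot C=\delta\cdot1_m$. Put $h=\delta^2$, and let $g_1,\ldots,g_r$ list the
$f_j$ and the generators of the $I_\alpha$. By Lemma \ref{perturblem} it
remains to prove the following statement:

\vspace{2mm}

\noindent
$(*)$ there is a chart $z$ such that $h\NN$ is generated by a polynomial in $z$,
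and all $g_i$ are congruent modulo $h$ to polynomials in $z$.

\vspace{2mm}

In the real case we first arrange the assumptions of \S\ref{projsec}. Choose a
point $p_0$ with $h(p_0)\neq0$, and put
$$\tau(x)=p_0+\frac{x-p_0}{1+\eps|x-p_0|^2}.$$
For small $\eps>0$, Lemma \ref{invlem} gives a chart $z_0$ along $K$ with
$\tau\circ z_0=\id$. Since $\tau$ tends to $p_0$ at infinity, the zero set of
$h\circ\tau$ is compact. Choose a cube containing this zero set and $z_0(K)$. If
$(*)$ holds for $h\circ\tau$ and $g_i\circ\tau$ along this cube, with a chart
$z$, then it holds for $h$ and $g_i$ along $K$, with the chart $z\circ z_0$. So
we may assume that $K$ is a cube containing the zero set of $h$.

Now apply Proposition \ref{ratprop}. Since $h_0$ and $q$ are coprime, the set
$$\Sigma=\{h_0=q=0\}\subset\A^n$$
has codimension at least two. It does not meet $y(K)$, because $q(y)$ is
invertible. By Lemma \ref{avoidlem} we can write $y=\phi(z)$, where $z$ is a
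chart and the polynomials $h_0\circ\phi$ and $q\circ\phi$ have no common zero
over $\bar k$. By the Nullstellensatz there is a polynomial $q'$ over $k$ with
$$q'\cdot(q\circ\phi)\equiv1\pmod{h_0\circ\phi}.$$
Thus $h\NN=(h_0\circ\phi)(z)\NN$ and
$g_i\equiv q'(z)\,P_i(\phi(z))\pmod h$. This proves $(*)$.
\qed

\begin{cor}\label{setcor}
Let $X\subset\R^n$ be a Nash set contained in a closed ball $K$. Then there are
a chart $y$ along $K$, arbitrarily close to the identity, and an algebraic set
$Y\subset\R^n$, such that $y(X)=Y\cap y(K)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{mainthm}(ii) with $m=0$ to the ideal generated by an equation
of $X$.
\end{proof}

\begin{rem}
Theorem \ref{mainthm}(ii) fails for general open sets $U$. Let
$U=\R^2\setminus\{0\}$, let $K$ be the unit circle, and let
$f=\sqrt{x_1^2+x_2^2}-x_1$. The zero set of $f$ is a half-line. If $f=P(y)$ for
a chart $y$ along $K$, then the closed curve $y(K)$ meets the algebraic curve
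$P=0$ in exactly one point, and crosses it there. This is impossible, since a
real algebraic curve is a locally finite cycle modulo $2$ in $\R^2$ (see
\cite[Ch.~11]{BCR}).
\end{rem}

\subsection{Proof of Theorem \ref{globalthm}}

Let $M\subset\A^2$ be the set of pairs $(a,b)$ such that $\infty,0,1,a,b$ are
distinct. It parametrizes ordered quintuples of distinct points of a projective
line up to isomorphism, so the symmetric group $S_5$ acts on it by automorphisms
defined over $\R$. A general quintuple has no projective symmetry. So we can
choose a real point $(a_0,b_0)\in M$ with trivial stabilizer. For
$0<\eps<1/2$ let $E$ be the smooth cubic curve
$$P:=(b-b_0)^2-t(t-\eps)(t-1)=0,\qquad\text{where }t=a-a_0.$$
Its real locus consists of an oval $O$, on which $0\le t\le\eps$, and an
unbounded branch. We take $\eps$ so small that $O\subset M$ and
$\sigma(O)\cap O=\emptyset$ for all $\sigma\neq1$ in $S_5$.

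Consider the linear forms
$$\ell_1=v,\quad\ell_2=u,\quad\ell_3=u-v,\quad\ell_4=u-av,\quad\ell_5=u-bv,$$
and the smooth compact surfaces
$$X_i=\{(a,b,u,v)\in\R^4\ |\ (a,b)\in O,\ u^2+v^2=\ell_i\}.$$
Put $X=X_1\cup\ldots\cup X_5$ and $F=\prod_i(u^2+v^2-\ell_i)$. Then $X$ is a
connected component of the algebraic set $P=F=0$. With $\lambda=t-1/2$, it is
the zero set of $F^2+(\sqrt{P^2+\lambda^2}+\lambda)^2$. This is a Nash function
on $\R^4$, since $P$ and $\lambda$ have no common real zero.

Over a point $e=(a,b)\in O$ the surfaces $X_i$ cut out five circles through the
origin of the $(u,v)$-plane. Any two of them cross transversally at their common
points. The first three have only the origin in common. Hence:

\noindent
(a) at each point of $X$, the surfaces $X_i$ through it have distinct tangent
planes;

\noindent
(b) all five surfaces pass through a point if and only if it has the form
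$(e,0)$;

\noindent
(c) at $(e,0)$ the tangent planes $T_eO\oplus\ker\ell_i$ lie in one pencil, and
in this pencil they form the quintuple $e\in M$.

Suppose that $\iota:X\to Y$ is a $C^1$-diffeomorphism onto a real algebraic set
$Y\subset\R^q$. A local extension of $\iota$ has a left inverse on $X$. So its
differential at a point is injective on the span of the tangent planes of the
$X_i$ through that point. Therefore $Y_i=\iota(X_i)$ are compact $C^1$ surfaces,
and they again satisfy (a), (b) and (c), with $\iota(e,0)$ in place of $(e,0)$.
By (a), the set
$$\Gamma=\bigcup_i\,\{(p,T_pY_i)\ |\ p\in Y_i\}\subset\R^q\times\Gr(2,\R^q)$$
is homeomorphic to the disjoint union of the $Y_i$. In particular, it is a
compact topological surface.

We now describe $\Gamma$ algebraically. Let $W\subset\A^q$ be the Zariski
closure of $Y$. It has pure dimension two, and $W(\R)=Y$. Let $\Theta$ be its
singular locus. Let $\widetilde W$ be the normalization of the closure of the
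graph of the Gauss map of $W\setminus\Theta$. It comes with morphisms
$\eta:\widetilde W\to W$ and $\gamma:\widetilde W\to\Gr(2,q)$, defined over
$\R$. The morphism $\eta$ is proper, and is an isomorphism over
$W\setminus\Theta$. The reduced preimage $\widetilde\Theta=\eta^{-1}(\Theta)$
has dimension at most one. Let $R\subset W$ be the image under $\eta$ of the
following points: the singular points of $\widetilde W$, the singular and
isolated points of $\widetilde\Theta$, and the points at which
$\eta|_{\widetilde\Theta}$ is not an immersion. The set $R$ is finite. We claim
that
\begin{equation}\label{bij}
\nu=(\eta,\gamma):\ \widetilde W(\R)\setminus\eta^{-1}(R)\longrightarrow
\{(p,\Pi)\in\Gamma\ |\ p\notin R\}\quad\text{is a bijection.}
\end{equation}

Near a point of $Y\setminus\Theta$ the set $Y$ is a smooth surface, so by (a)
exactly one $Y_i$ passes through it. Hence $\nu$ identifies
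$\widetilde W(\R)\setminus\widetilde\Theta$ with the part
$\Gamma^\circ\subset\Gamma$ lying over $Y\setminus\Theta$. This part is dense in
$\Gamma$. The source of (\ref{bij}) is a smooth surface in which
$\widetilde\Theta$ is nowhere dense. As $\Gamma$ is closed, $\nu$ maps this
source into $\Gamma$. Since $\widetilde W(\R)$ is compact, its image under $\nu$
contains the closure of $\Gamma^\circ$. So (\ref{bij}) is well defined and
surjective. Next, $\eta$ is injective outside $\widetilde\Theta$ and is locally
injective on $\widetilde\Theta\setminus\eta^{-1}(R)$, and these two sets have
disjoint images. Thus (\ref{bij}) is locally injective, and hence open by
invariance of domain. If two distinct points had the same image, then disjoint
neighborhoods of them would have overlapping open images. The overlap would meet
$\Gamma^\circ$, over which $\nu$ is injective. This proves the claim.

Let $\mathcal D$ be the variety of quintuples $(w_1,\ldots,w_5)$ of points of
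$\widetilde W$ such that $\eta(w_1)=\ldots=\eta(w_5)\notin R$ and the planes
$\gamma(w_i)$ are distinct members of one pencil. It is defined over $\R$. It has
dimension at most one, because it maps to $\Theta$ with finite fibers. The
position of the five planes in their pencil gives a morphism
$\kappa:\mathcal D\to M$, defined over $\R$.

By (\ref{bij}) and (b), a real point of $\mathcal D$ is the same as a point
$e\in O$ with $\iota(e,0)\notin R$, together with an ordering of the five
surfaces. By (c), $\kappa$ sends it to the corresponding translate $\sigma(e)$,
$\sigma\in S_5$. Since the sets $\sigma(O)$ are disjoint, all but finitely many
points of $O$ have exactly one real preimage under $\kappa$. Since their union
is compact, the points far out on the unbounded branch of $E$ have no real
preimage.

On the other hand, $E$ is an irreducible curve and $\dim\mathcal D\le1$. So all
but finitely many complex points of $E$ have the same finite number of complex
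preimages. Over a real point the nonreal preimages come in conjugate pairs.
Hence the number of real preimages has the same parity at all but finitely many
real points of $E$. This contradiction proves the theorem.
\qed

\end{document}
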